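\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\dom}{dom}

\title[Fix or swap]{Fix or swap: a short proof that subsets of weakly minimal structures are bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conant and Laskowski proved that, once an elementary substructure is named, every subset of a weakly minimal structure is bounded. We give a one-page proof that uses no saturated or prime models, no orthogonality and no dimension theory. We extend elementary maps to automorphisms by fixing a point or swapping two points. We then derive the stability, $U$-rank and NIP transfer theorems, and the applications to abelian groups and linear recurrences. We also show that nfcp transfers without a smallness hypothesis.
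\end{abstract}

\maketitle

\section{Introduction}

An infinite $L$-structure $M$ is \emph{weakly minimal} if its theory is stable and every forking extension of a $1$-type is algebraic. For $A\subseteq M$, let $(M,A)$ be the expansion in which a new predicate $P$ names $A$. An $L(P)$-formula is \emph{bounded} if it has the form
\[
Q_1y_1\in P\,\ldots\,Q_my_m\in P\ \psi(\bar x,\bar y),
\]
where the $Q_i$ are quantifiers and $\psi$ is an $L$-formula. The \emph{induced structure} $A_M$ has universe $A$ and a relation $X\cap A^n$ for each $X\subseteq M^n$ definable in $M$ with parameters. The main theorem of Conant and Laskowski is the following.

\begin{theorem}[{\cite[Theorem 2.8]{CL}}]\label{main}
Let $M$ be weakly minimal, $M_0\preceq M$ and $A\subseteq M$. Every $L(P)$-formula with parameters from $M_0$ is equivalent in $(M,A)$ to a bounded formula with parameters from $M_0$.
\end{theorem}

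It yields a transfer theorem, of which parts (a) and (b) are \cite[Theorem 2.9]{CL}.

\begin{theorem}\label{transfer}
Let $M$ be weakly minimal and $A\subseteq M$.
\begin{enumerate}
\item[(a)] If $A_M$ is stable, so is $(M,A)$. If moreover $A$ is infinite and $A_M$ has $U$-rank $\alpha$, then $(M,A)$ has $U$-rank at most $\alpha\cdot\omega$.
\item[(b)] If $A_M$ is NIP, so is $(M,A)$.
\item[(c)] If $A_M$ has nfcp, so does $(M,A)$.
\end{enumerate}
\end{theorem}

Finite structures count as stable, NIP and nfcp. If $A$ is finite, then $(M,A)$ has the same definable sets as $M$, and so has $U$-rank $1$.

\subsection*{Previous proofs}
The strongly minimal case of Theorem~\ref{main} is due to Pillay \cite{Pi}; see \cite[Corollary 5.4]{CZ}. Casanovas and Ziegler \cite[Proposition 5.3]{CZ} characterized boundedness in stable theories by an extension property of elementary maps that are finite extensions of a permutation of $P$. We take from them the idea of considering these maps.

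The only proof of the full theorem that I know of is the original one, on which later work such as \cite{Enr} relies. Besides the Casanovas--Ziegler criterion, it has four ingredients:
\begin{enumerate}
\item algebraically closed sets containing a $|T|^+$-saturated model are $|T|^+$-saturated models, which is proved using prime models and domination;
\item an additive dimension for each nonorthogonality class of regular types, which settles the case where $M_0$ is $|T|^+$-saturated and $A$ is algebraically closed over $M_0$;
\item a passage from algebraically closed sets to arbitrary sets;
\item a descent to the given $M_0$, using a second predicate and compactness.
\end{enumerate}
An alternative argument in \cite[Remark 3.20]{CL} covers unidimensional theories with all of $M$ named.

\subsection*{What is new}
Section~\ref{sec:main} proves Theorem~\ref{main} without these four ingredients and without the criterion. The difficulty in \cite{CL} is to find an image for a new point when $P$ is so large that saturation does not supply one. There it is overcome by comparing dimensions. We arrange that an image is always at hand: a new point is sent either to itself or to its own preimage. The resulting Lemma~\ref{ext} holds in every model and produces an automorphism.

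The later sections are not needed for Theorem~\ref{main}. Section~\ref{sec:transfer} proves Theorem~\ref{transfer}. Part (c) appears to be new; for small $A$ it follows from \cite[Proposition 5.7]{CZ}. Section~\ref{sec:groups} gives short proofs of the two principal applications in \cite{CL}, and removes a finite torsion hypothesis from the first. No result of \cite{CL} is used.

\section{Proof of the main theorem}\label{sec:main}

Add constants for $M_0$ to $L$, and let $T=\Th(M)$. Algebraic closure, $\tp$ and elementary maps always refer to $L$. In any structure, an elementary bijection $C\to C'$ extends to an elementary bijection $\acl(C)\to\acl(C')$. Weak minimality is used only through two basic properties of any $N\models T$.
\begin{itemize}
\item[(U)] If $f\colon C\to C'$ is an elementary bijection between subsets of $N$, $a\notin\acl(C)$, $a'\notin\acl(C')$ and $\tp(a)=\tp(a')$, then $f\cup\{(a,a')\}$ is elementary.
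\item[(E)] If $b'\in\acl(Cb)\setminus\acl(C)$, then $b\in\acl(Cb')$.
\end{itemize}
For (U), the types $f(\tp(a/C))$ and $\tp(a'/C')$ are nonalgebraic, hence nonforking, extensions of the same type over the model $M_0$. They are equal by stationarity. For (E), forking symmetry shows that $\tp(b/Cb')$ forks over $C$, so it is algebraic.

\begin{lemma}\label{ext}
Let $N\models T$, and let $f$ be an elementary map between subsets of $N$. Suppose that $f$ permutes a set $B$ and that $\dom f\setminus B$ is finite. Then $f$ extends to an automorphism of $N$.
\end{lemma}

\begin{proof}
We use induction on $n=|\dom f\setminus B|$.

\emph{Fix.} Let $n=0$. By Zorn's lemma, extend $f$ to a map $g$ that is maximal among elementary permutations of subsets of $N$. Its domain $D$ is algebraically closed, because $g$ extends to an elementary permutation of $\acl(D)$. If $a\in N\setminus D$, then $g\cup\{(a,a)\}$ is elementary by (U), contradicting maximality. So $D=N$.

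\emph{Swap.} Let $n>0$. Choose $b\in\dom f\setminus B$ and put $C=\dom f\setminus\{b\}$. By induction, $f|_C$ extends to an automorphism $\sigma$. Replacing $f$ by $\sigma^{-1}f$, we may assume that $f$ is the identity on $C$. Put $b'=f(b)$. By the case $n=0$, it suffices to extend $f$ to an elementary permutation of some set.

If $\acl(Cb)=\acl(Cb')$, then $f$ extends to an elementary permutation of this set. Suppose the two closures differ. Since $b$ and $b'$ have the same type over $C$, neither lies in $\acl(C)$. By (E), $b'\notin\acl(Cb)$ and $b\notin\acl(Cb')$. So $f\cup\{(b',b)\}$ is elementary by (U), and it permutes $C\cup\{b,b'\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The case $A=\emptyset$ is trivial. Otherwise, up to equivalence, the bounded formulas include $P(x)$ and all $L$-formulas, and are closed under Boolean operations and quantification over $P$. Call a partial map in a model of $\Th(M,A)$ \emph{good} if it preserves bounded formulas. By compactness, it suffices to show that every finite good map $\bar b\mapsto\bar b'$ preserves all $L(P)$-formulas.

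Let $f$ be any good map in a model $(N_0,B_0)$. Let $\bar d$ enumerate $\dom f$ and let $\bar e$ enumerate $B_0$. The set
\[
\{\beta(f\bar d,\bar y):\ \beta\text{ is bounded and }(N_0,B_0)\models\beta(\bar d,\bar e)\}
\]
is finitely satisfiable, because each formula $\exists\bar y\in P\,\beta(\bar x,\bar y)$ is bounded and true of $\bar d$. Thus, in an elementary extension, $f$ extends to a good map on $\dom f\cup B_0$. The new values lie in $P$.

Start with $\bar b\mapsto\bar b'$ and apply this step alternately to the map and to its inverse, along an elementary chain of length $\omega$. In the union $(N,B)$ we obtain a good map $f$ with domain $B\cup\bar b$ and with $f(B)=B$. By Lemma~\ref{ext}, it extends to an automorphism of $N$. This is an automorphism of $(N,B)$ sending $\bar b$ to $\bar b'$.
\end{proof}

Properties (U) and (E) hold in strongly minimal theories without added constants, so the same proof gives Pillay's theorem.

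\section{The transfer theorem}\label{sec:transfer}

As in \cite{CL}, Theorem~\ref{transfer}(a) and (b) follow at once from Theorem~\ref{main} by \cite[Proposition 3.1]{CZ}, \cite[Theorem 2.11]{Co} and \cite[Corollary 2.5]{CS}. For completeness we prove them from standard facts of stability and NIP theory \cite{Sh,Si}. The rank argument is that of Palac\'in--Sklinos \cite{PS} and Conant \cite{Co}.

We may assume $|A|\geq2$. Name all elements of $M$ in $L$, which affects none of the properties in question. Let $(N,B)$ be a monster model of $\Th(M,A)$, and let $\mathcal B\succeq A_M$ be the structure induced on $B$ by the $L$-formulas. By Theorem~\ref{main}, $(N,B)$ and $\mathcal B$ have the same $\emptyset$-definable relations on $B$. We need two further consequences.
\begin{itemize}
\item[(I)] For each $L(P)$-formula $\varphi(\bar z,\bar y)$, the sets $\varphi(B,\bar c)$, for $\bar c$ in $N$, are all defined in $\mathcal B$ by instances of one formula.
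\item[(II)] If $a,a'\notin\acl(BC)$ and $\tp(a)=\tp(a')$, then $a$ and $a'$ have the same $L(P)$-type over $C$.
\end{itemize}
For (I), write $\varphi$ as $Q_1u_1\in P\ldots Q_mu_m\in P\,\psi(\bar z,\bar u,\bar y)$. Uniform definability of types in the stable theory $T$ gives an $L$-formula $\delta$ such that each $\psi(\bar z,\bar u,\bar c)$ agrees on $B$ with $\delta(\bar z,\bar u,\bar e)$ for some $\bar e$ in $B$. Replace $\psi$ by $\delta$. For (II), the two elements have the same $L$-type over $BC$ by (U), so they satisfy the same bounded formulas over $C$.

Below, types, ranks and indiscernibility refer to $L(P)$, while $\acl$ still refers to $L$.

\begin{proof}[Proof of Theorem~\ref{transfer}(a)]
Let $(N_0,B_0)\prec(N,B)$ have size $\lambda=\lambda^{|T|}$. By (I) and elementarity, the type over $N_0$ of a finite tuple $\bar e$ from $B$ is determined by its type over $B_0$ in $\mathcal B$. So there are at most $\lambda$ such types. Each $\acl(N_0\bar e)$ has size $\lambda$, so the elements of $\acl(BN_0)$ realize at most $\lambda$ types over $N_0$. By (II), the other elements realize at most $2^{|T|}\leq\lambda$ types. Hence $(N,B)$ is stable.

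Suppose $1\leq\alpha<\infty$. In a stable theory a $\emptyset$-definable set has the $U$-rank of its induced structure, so $P$ has rank $\alpha$. If $a\in\acl(C\bar e)$ with $\bar e$ a finite tuple from $B$, Lascar's inequalities give
\[
U(a/C)\leq U(\bar e/C)\leq\alpha\oplus\dots\oplus\alpha<\alpha\cdot\omega .
\]
A $1$-type of rank greater than $\alpha\cdot\omega$ would have, over some $C$, both a forking and a nonforking extension of rank at least $\alpha\cdot\omega$. Their realizations lie outside $\acl(BC)$, so the two extensions coincide by (II), a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{transfer}(b)]
Suppose $(N,B)$ has IP. Then there are a formula $\varphi$, an element $a$ and an indiscernible sequence $(\bar c_i)_{i<|T|^+}$ such that $\varphi(a,\bar c_i)$ holds exactly for even $i$. Choose an automorphism $\sigma$ of $(N,B)$ with $\sigma\bar c_0=\bar c_1$. The elements $a$ and $\sigma a$ disagree on $\varphi(x,\bar c_1)$, so by (II) one of them lies in $\acl(B\bar c_1)$. Hence $a\in\acl(\bar e\bar c_0\bar c_1)$ for some finite $\bar e$ in $B$.

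Some final segment of the sequence is indiscernible over $\bar e\bar c_0\bar c_1$. Otherwise, by regularity of $|T|^+$, one formula $\psi(\bar e,\bar c_0,\bar c_1,\bar y_1,\dots,\bar y_k)$ takes both truth values on increasing tuples from every final segment. Choose successive blocks of $k$ terms on which its value alternates. The blocks form an indiscernible sequence over $\bar c_0\bar c_1$, so $\psi(\bar z;\ldots)\wedge\bar z\in P$ has IP. By (I), this contradicts NIP for $\mathcal B$.

That final segment is also indiscernible over $\acl(\bar e\bar c_0\bar c_1)$, which contains $a$. This contradicts the alternation of $\varphi(a,\bar c_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{transfer}(c)]
Since nfcp implies stability, $(N,B)$ is stable by (a). By \cite[Theorem II.4.4]{Sh}, a stable theory has nfcp if and only if, in each definable family of equivalence relations, those with finitely many classes have a bounded number of classes. We use an obvious counting principle for an equivalence relation.
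\begin{itemize}
\item[($*$)] If each set $Z_t$ meets at most $k$ classes, and the relation ``$Z_t$ and $Z_{t'}$ meet the same classes'' on the indices has at most $k'$ classes, then $\bigcup_tZ_t$ meets at most $kk'$ classes.
\end{itemize}
Applying ($*$) inductively to $N^{n+1}=\bigcup_{t\in N}\{t\}\times N^n$, we need only treat families $E(x,y;\bar c)$ of equivalence relations on $N$.

For an $L$-formula $\eta(x;\bar z,\bar w)$ with a uniform finite bound on its number of solutions in $x$, let $X_\eta(\bar d)$ be the union of the sets $\eta(N;\bar e,\bar d)$ over all $\bar e$ in $B$. Call subsets of such sets \emph{thin}. Finite unions of thin sets are thin, and $\acl(B\bar d)$ is the directed union of the sets $X_\eta(\bar d)$. By (II) and compactness, there are a formula $\varepsilon$ of this kind and an $L$-definable partition $D_1,\dots,D_r$ of $N$ such that, for all $b$ and $\bar c$, the truth value of $E(x,b;\bar c)$ is constant on each $D_i\setminus X_\varepsilon(b\bar c)$.

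Suppose $E(x,y;\bar c)$ has finitely many classes $[b_1],\dots,[b_m]$. The number of classes meeting any $X_\eta(\bar d)$ is bounded in terms of $E$ and $\eta$ alone. Indeed, apply ($*$) to the sets $\eta(N;\bar e,\bar d)$. The relation on the indices $\bar e$ has finitely many classes, hence boundedly many by (I) and nfcp for $\mathcal B$.

This bounds, independently of $\bar c$, the number of classes meeting each thin $D_i$. If $D_i$ is not thin, it has a point outside all the sets $X_\varepsilon(b_j\bar c)$. That point lies in some $[b_j]$, and then $D_i\subseteq[b_j]\cup X_\varepsilon(b_j\bar c)$. So every $D_i$ meets boundedly many classes, and $m$ is bounded.
\end{proof}

\section{Abelian groups and linear recurrences}\label{sec:groups}

A relation $R\subseteq S^n$ is \emph{mutually algebraic} if there is $k$ such that fixing any one coordinate leaves at most $k$ tuples of $R$. Unary relations and finite relations are examples. Call a relation \emph{tame} if it is a Boolean combination of mutually algebraic relations in subtuples of its variables. Directly from the definition, tameness is preserved by identifying variables and by pulling back along a map whose fibres have bounded finite size.

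We use the following results of Laskowski \cite[Proposition 2.7 and Theorem 3.3]{La}. A relational structure is mutually algebraic if and only if its basic relations are tame. An infinite such structure is weakly minimal, has trivial forking and has nfcp. (In \cite{La} the mutually algebraic pieces are required to be definable. This makes no difference, since by Theorem 3.3 there the property passes to reducts.)

\begin{corollary}\label{groups}
Let $(G,+)$ be a weakly minimal abelian group and $A\subseteq G$. Suppose the quantifier-free induced structure on $A$ is mutually algebraic; that is, each equation $\sum c_ix_i=r$, with $c_i\in\mathbb Z$ and $r\in G$, is tame on $A$. Let $F\subseteq G$ be finite and $B\subseteq A+F$. Then $(G,+,B)$ has nfcp and is superstable of $U$-rank at most $\omega$. If $G=\mathbb Z$ and $B$ is infinite, the rank is exactly $\omega$.
\end{corollary}

This is \cite[Theorem 3.21]{CL}, where nfcp is obtained only when all the $n$-torsion subgroups are finite.

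\begin{proof}
Write each $b\in B$ as $\pi(b)+\rho(b)$, with $\pi(b)\in A$ and $\rho(b)\in F$. The fibres of $\pi$ have size at most $|F|$. On $B$, the equation $\sum_{i=1}^kc_ix_i=r$ is equivalent to
\[
\bigvee_{\bar f\in F^k}\Bigl(\bigwedge_i\rho(x_i)=f_i\ \wedge\ \sum_ic_i\pi(x_i)=r-\sum_ic_if_i\Bigr),
\]
so it is tame. By quantifier elimination for abelian groups, every definable relation is a Boolean combination of equations and congruences $\sum c_ix_i-r\in nG$. By weak minimality, $nG$ is finite or of finite index. So a congruence is a Boolean combination of equations or of unary conditions. Thus $B_G$ is mutually algebraic, and Theorem~\ref{transfer} applies.

If $G=\mathbb Z$ and $B$ were infinite and definable in $(\mathbb Z,+)$, finitely many translates of $A$ would cover $\mathbb Z$. Then $(\mathbb Z,+)$ would be mutually algebraic by the previous paragraph, although its forking is not trivial. So the expansion is proper, and $(\mathbb Z,+)$ has no proper superstable expansion of finite $U$-rank \cite[Theorem 1]{PS}.
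\end{proof}

For recurrences we use the same Diophantine input as \cite{CL}. Let $K$ be a number field. For $1\le i\leq k$ let $\varphi_i(n)=p_i(n)\lambda_i^n$, where $0\neq p_i\in K[x]$ and $\lambda_i\in K^*$ is not a root of unity. A solution $\bar n\in\mathbb N^k$ of
\begin{equation}\label{eq}
\varphi_1(n_1)+\dots+\varphi_k(n_k)=s
\end{equation}
is \emph{nondegenerate} if no nonempty proper subsum of the left side vanishes. By Schlickewei and Schmidt \cite{SS}, for $s\in K^*$ the number of nondegenerate solutions is finite and bounded independently of $s$. Their hypothesis holds because $\lambda_1^{n_1}=\dots=\lambda_k^{n_k}=1$ forces $\bar n=0$.

\begin{corollary}[{\cite[Theorem 4.9]{CL}}]
Let $G$ be a weakly minimal additive group of algebraic numbers. Let $A\subseteq G$ be enumerated by a homogeneous linear recurrence $(a_n)$ with constant algebraic coefficients, such that no repeated root of the characteristic polynomial is a root of unity. Then for finite $F\subseteq G$ and any $B\subseteq A+F$, the structure $(G,+,B)$ has nfcp and is superstable of $U$-rank at most $\omega$.
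\end{corollary}

\begin{proof}
We first show, by induction on $k$, that \eqref{eq} is tame on $\mathbb N$ for every $s\in K$. For $k=1$ the relation is unary. Let $k>1$. The degenerate solutions are those satisfying
\[
\sum_{i\in I}\varphi_i(n_i)=0\quad\text{and}\quad\sum_{i\notin I}\varphi_i(n_i)=s
\]
for some nonempty proper $I$, so they form a tame relation by induction. If $s\neq0$, there are finitely many nondegenerate solutions. If $s=0$, fix one coordinate $n_i$ of a nondegenerate solution. The other coordinates form a nondegenerate solution of an equation with right side $-\varphi_i(n_i)\neq0$, so there are boundedly many choices for them. In both cases the nondegenerate solutions form a mutually algebraic relation.

Now write $a_n=u_n+v_n$, where $v_n$ collects the terms belonging to characteristic roots that are roots of unity (or zero). By hypothesis $v_n$ takes finitely many values, and $u_n$ is a finite sum of functions like the $\varphi_i$. Split an equation $\sum c_ia_{n_i}=r$ into cases according to the values $v_{n_i}$, which are unary conditions. Each case is an equation \eqref{eq}, over a suitable $K$, with some variables identified. So the equation is tame on $\mathbb N$. Pulling back along a map $A\to\mathbb N$ that chooses an index for each element shows that $\sum c_ix_i=r$ is tame on $A$. Apply Corollary~\ref{groups}.
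\end{proof}

\end{document}
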